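# A sharp Sobolev inequality for nonnegative solutions of Fokker–Planck–Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonnegative solutions of stationary Fokker–Planck–Kolmogorov equations, with a drift that is only integrable with respect to the solution, belong locally to the Lorentz space $L^{N/(N-1),1}$. This is the optimal rearrangement-invariant space, which answers a question of Bourabiaa, Elmadani and Hanine. The diffusion matrix is uniformly elliptic and merely measurable. More generally, we obtain Hardy inequalities with weights in critical weak Morrey spaces. For the Laplacian they hold exactly when the Morrey exponent exceeds $N-1$, and in the plane we characterize all admissible weights. The main tool is a way of gluing subsolutions that keeps their Lipschitz constant under control.

*2020 Mathematics Subject Classification.* Primary: 35Q84, 46E35; Secondary: 35B45, 35R06, 42B20.

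## 1. Introduction and main results

Let $\Omega\subset\mathbb R^N$ be an open set, with $N\ge2$, and write $N':=N/(N-1)$. Alvino's form [1] of the Sobolev inequality states that

$$\|\rho\|_{L^{N',1}(\mathbb R^N)}:=\int_0^\infty|\{|\rho|>t\}|^{1/N'}\,dt\le C\|\nabla\rho\|_{L^1(\mathbb R^N)}\tag{1.1}$$

for every $\rho\in W^{1,1}(\mathbb R^N)$. Suppose that, instead of $\nabla\rho=F$, one only knows the scalar equation

$$\Delta\rho=\operatorname{div}F.\tag{1.2}$$

Then $\|F\|_{L^1}$ does not even control the $L^{N'}$ norm of $\rho$. The obstruction is the dipole $x_1/|x|^N$, which solves (1.2) when $F$ is a Dirac mass. The dipole changes sign, and we ask how much of (1.1) survives when $\rho$ is *nonnegative*.

This assumption is natural for invariant measures of diffusions. Consider the operator

$$L\varphi=A:D^2\varphi+b\cdot\nabla\varphi+V\varphi$$

with Borel coefficients, where $A$ is symmetric and $I\le A\le\Lambda I$ everywhere. Given a signed Radon measure $\nu$ in $\Omega$, a Radon measure $\mu$ solves the Fokker–Planck–Kolmogorov equation $L^*\mu=\nu$ if $b$ and $V$ are locally integrable with respect to $\mu$ and

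$$\int_\Omega L\varphi\,d\mu=\int_\Omega\varphi\,d\nu\quad\text{for every }\varphi\in C_c^\infty(\Omega).\tag{1.3}$$

When $A=I$, $V=0$, $\nu=0$ and $\mu=\rho\,dx$, this is (1.2) with $F=b\rho$.

Nonnegative solutions have a density $\rho\in L^{N'}_{\rm loc}(\Omega)$. This is a dual form of the Aleksandrov–Krylov estimates; see Bogachev, Krylov and Röckner [4] and [5, Section 1.5]. It cannot be explained by the Sobolev embedding: Bogachev, Popova and Shaposhnikov [6] showed that $\rho$ need not belong to $W^{1,1}$, even for $A=I$. Bourabiaa, Elmadani and Hanine [7] have recently observed that $L^{N'}$ is optimal among Orlicz spaces. For $A=I$ they ask which is the optimal rearrangement-invariant space, and in particular whether $\rho\in L^{N',1}_{\rm loc}(\Omega)$; see [7, Section 7, Question (1)].

We answer both questions, with no regularity assumption on $A$. For concentric balls $B_R\subset B_{2R}\Subset\Omega$, let

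$$\mathcal E_R:=\int_{B_{2R}}\Big(\frac1R+|b|+R|V|\Big)\,d\mu+R\,|\nu|(B_{2R}).$$

**Theorem 1.** *Every nonnegative solution $\mu$ of (1.3) has a density $\rho$ such that*

$$\|\rho\|_{L^{N',1}(B_R)}\le C(N,\Lambda)\,\mathcal E_R.$$

*Conversely, every nonnegative, radially nonincreasing $g\in L^{N',1}(\mathbb R^N)$ lies below the density of a solution with $A=I$, $V=0$ and $\nu=0$. Hence $L^{N',1}$ is, locally, the smallest rearrangement-invariant space that contains all the densities.*

For a probability solution in $\mathbb R^N$ with $V=0$ and $\nu=0$, letting $R\to\infty$ gives the exact analogue of (1.1):

$$\|\rho\|_{L^{N',1}(\mathbb R^N)}\le C\int_{\mathbb R^N}|b|\,d\mu.$$

Theorem 1 follows from a weighted inequality. For $1\le p\le N$ and a measurable function $f\ge0$, define the critical weak Morrey quasinorm by

$$[f]_p^p:=\sup\big\{t^pr^{p-N}\,|\{f>t\}\cap B_r(x)|:\ x\in\mathbb R^N,\ r>0,\ t>0\big\}.$$

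Thus $[f]_N$ is the weak $L^N$ quasinorm, and $[f]_p\le C[f]_{\tilde p}$ when $p\le\tilde p$. For instance, the inverse of the distance to an Ahlfors regular set of dimension $s$ satisfies $[f]_{N-s}<\infty$.

**Theorem 2.** *There exist $p<N$ and $C>0$, depending only on $N$ and $\Lambda$, such that every nonnegative solution of (1.3) has a density $\rho$ satisfying*

$$\int_{B_R}f\rho\le C\,[f]_p\,\mathcal E_R\quad\text{for every measurable }f\ge0.\tag{1.4}$$

For the Laplacian we find the exact range of exponents.

**Theorem 3.** *Let $1\le p\le N$. Estimate (1.4) holds with a constant $C(N,p)$ for all nonnegative solutions with $A=I$ if and only if $p>N-1$.*

Functions in $W^{1,1}$ satisfy the corresponding inequality for every $p>1$, by the theorem of Meyers and Ziemer [16]. In dimension $N\ge3$, Theorem 3 therefore measures the gap between nonnegative solutions and Sobolev functions.

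In the plane, all weights can be described. We call $(\rho,F)$ an *admissible pair* if $\rho\in C_c^\infty(\mathbb R^N)$ is nonnegative, $F\in C_c^\infty(\mathbb R^N;\mathbb R^N)$, and (1.2) holds. For a measure $\lambda$ in $\mathbb C$, the truncated Cauchy transform is $\mathcal C_\epsilon\lambda(z)=\int_{|z-w|>\epsilon}(z-w)^{-1}\,d\lambda(w)$.

**Theorem 4.** *For a nonnegative Radon measure $\sigma$ in $\mathbb R^2$, the following properties are equivalent:*

(i) *there exists $K$ such that $\int\rho\,d\sigma\le K\|F\|_{L^1}$ for every admissible pair;*

(ii) *there exists a Lipschitz function $\phi$ such that $\Delta\phi\ge\sigma$ in the sense of distributions;*

(iii) *$\sigma(B_r(z))\le Cr$ for all discs, and the operators $g\mapsto\mathcal C_\epsilon(g\sigma)$ are uniformly bounded in $L^2(\sigma)$.*

Under (iii), the classical argument of Davie and Øksendal [11] gives a measure *below* $\sigma$ with bounded Cauchy transform. Theorem 4 gives the Laplacian of a Lipschitz function *above* $\sigma$.

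Positivity is known to improve integrability under differential constraints; see Serre's compensated integrability [21] and also [2, 13]. Lorentz endpoints under *linear* constraints were obtained by Hernandez and Spector [14] for divergence-free fields. Stolyarov [23] obtained them for every closed, translation and dilation invariant subspace of distributions that contains no Dirac mass; see [22] for related trace inequalities. These theorems do not cover our problem, since the admissible fields $F$ form a convex cone whose linear span is dense among tempered distributions.

To prove Theorem 2 we test the equation with a Lipschitz function $\phi$ such that $A:D^2\phi\ge f$. An inequality is enough because $\mu\ge0$. Each dyadic level set of $f$ has such a test function, but adding them would add their Lipschitz constants. We combine them instead by convex combinations with variable coefficients. The resulting product structure resembles the one in the construction of Bourgain and Brezis [8]; in our case the errors are absorbed by the Hessian of a cone. The positive part of Theorem 3 for $N\ge3$ uses a different idea, due to Ayoush, Stolyarov and Wojciechowski [3] and developed in [23]: at each scale, either $F$ loses mass under averaging, or it has almost constant direction.

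Section 2 contains the gluing procedure, and Section 3 the test functions for Theorem 2. The Laplacian is treated in Section 4 for $N\ge3$ and in Section 5 for $N=2$. We collect the proofs of the theorems in Section 6, except for the counterexample with $p=N-1$, which is given in Section 7.

## 2. Gluing of Lipschitz subsolutions

For a symmetric matrix $X$, let

$$\mathcal P(X):=\min\{A:X\ ;\ I\le A\le\Lambda I\}$$

be Pucci's minimal operator. It is monotone, positively homogeneous and superadditive. We abbreviate $\mathcal P\phi:=\mathcal P(D^2\phi)$ and fix

$$\kappa:=\frac1{84\Lambda}.$$

To a center $z\in\mathbb R^N$ and a radius $r>0$ we associate the smooth functions

$$d(x)=\big(r^2+|x-z|^2\big)^{1/2}\quad\text{and}\quad\eta(x)=\big(r/d(x)\big)^\kappa\in(0,1].\tag{2.1}$$

The Lipschitz bound in the next statement does not depend on the number of functions being glued.

**Proposition 2.1.** *Let $B$ be a ball. For $i=1,\dots,n$, let $d_i,\eta_i$ be given by (2.1) with center $z_i\in B$ and radius $r_i$, and let $\psi_i\in C^2(B)$ satisfy $|\nabla\psi_i|\le1$ and $\mathcal P\psi_i\ge0$. Then there exists $\phi\in C^2(B)$ with $|\nabla\phi|\le4$ and $\mathcal P\phi\ge0$ that has the following property. If $x\in B$ and $\eta_i(x)\mathcal P\psi_i(x)\ge t>0$, then*

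$$\mathcal P\phi(x)\ge t\Big(1-\sum_{l\in\mathcal I}\eta_l(x)\Big),$$

*where $\mathcal I$ is the set of indices $l>i$ such that $\mathcal P\psi_l(x)<t$ and $d_l(x)>1/(2t)$.*

It is enough to glue two functions at a time.

**Lemma 2.2.** *Let $d,\eta$ be given by (2.1) with $z\in B$. If $\phi,\psi\in C^2(B)$ satisfy $|\nabla\phi|\le4$ and $|\nabla\psi|\le1$, then there exists $\tilde\phi\in C^2(B)$ such that*

$$|\nabla\tilde\phi|\le4\quad\text{and}\quad\mathcal P\tilde\phi\ge(1-\eta)\,\mathcal P\phi+\eta\Big(\mathcal P\psi+\frac1{2d}\Big).$$

*Proof of Lemma 2.2.* Adding constants, we assume that $\phi(z)=\psi(z)=0$. Set

$$\tilde\phi:=(1-\eta)\phi+\eta\psi+\eta d.$$

The function $w:=\psi-\phi$ satisfies $|\nabla w|\le5$ and $|w|\le5d$. Let $v:=\nabla d=(x-z)/d$, so that $|v|\le1$. For every $a\in\mathbb R$,

$$\nabla d^a=a\,d^{a-1}v\quad\text{and}\quad D^2d^a=a\,d^{a-2}\big(I+(a-2)\,v\otimes v\big).$$

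With $a=-\kappa$ we get $|\nabla\eta|\le\kappa\eta/d$ and, in operator norm, $\|D^2\eta\|\le2\kappa\eta/d^2$. With $a=1-\kappa$ we get

$$|\nabla(\eta d)|\le\eta\quad\text{and}\quad D^2(\eta d)\ge\frac\eta d\,(I-v\otimes v-\kappa I).$$

It follows that

$$|\nabla\tilde\phi|\le4(1-\eta)+\eta+5\kappa\eta+\eta\le4.$$

The matrix $\nabla\eta\otimes\nabla w+\nabla w\otimes\nabla\eta+wD^2\eta$ has norm at most $20\kappa\eta/d$. Therefore,

$$D^2\tilde\phi\ge(1-\eta)D^2\phi+\eta D^2\psi+\frac\eta d\,(I-v\otimes v-21\kappa I).$$

Since $N\ge2$,

$$\mathcal P(I-v\otimes v-21\kappa I)\ge N-1-21\kappa\Lambda N=\frac{3N}4-1\ge\frac12.$$

Superadditivity of $\mathcal P$ now gives the result. $\square$

*Proof of Proposition 2.1.* Start from $\phi_0=0$, and let $\phi_l$ be the function obtained from $\phi_{l-1}$ and $\psi_l$ by Lemma 2.2. We take $\phi:=\phi_n$. By induction, $|\nabla\phi_l|\le4$ and $\mathcal P\phi_l\ge0$ for every $l$. In particular, $\mathcal P\phi_i(x)\ge t$.

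Suppose that $l>i$ and $\mathcal P\phi_{l-1}(x)\ge s$ with $0\le s\le t$. If $l\notin\mathcal I$, then $\mathcal P\psi_l(x)+1/(2d_l(x))\ge t$, so that $\mathcal P\phi_l(x)\ge s$. If $l\in\mathcal I$, we still have $\mathcal P\phi_l(x)\ge(1-\eta_l(x))s$. Hence,

$$\mathcal P\phi(x)\ge t\prod_{l\in\mathcal I}(1-\eta_l(x))\ge t\Big(1-\sum_{l\in\mathcal I}\eta_l(x)\Big).\qquad\square$$

## 3. Test functions for critical weights

In this section, constants depend only on $N$ and $\Lambda$. We use two classical results. The first is due to Fabes and Stroock [12]: there exists $p_0\in(N/2,N)$ such that, if $w\in C^2(B_r)\cap C(\overline{B_r})$ vanishes on $\partial B_r$ and $A:D^2w=g$ for a measurable $A$ with $I\le A\le\Lambda I$, then

$$\|w\|_{L^\infty(B_r)}\le Cr^2\Big(\frac1{|B_r|}\int_{B_r}|g|^{p_0}\Big)^{1/p_0}.\tag{3.1}$$

The second is the Evans–Krylov theory [9, Chapters 6, 8 and 9]. In a ball $B_r$, the equation $\mathcal Ph=g$ with smooth $g$ and continuous boundary values has a solution in $C^2(B_r)\cap C(\overline{B_r})$. When $g=0$,

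$$\|D^2h\|_{L^\infty(B_{r/2})}\le Cr^{-2}\|h\|_{L^\infty(B_r)}.\tag{3.2}$$

The exponent in Theorem 2 is

$$p:=\max\Big\{N-\frac\kappa2,\ \frac{N+p_0}2\Big\}.\tag{3.3}$$

**Proposition 3.1.** *Let $J\subset\mathbb Z$ be finite, and let $K_j$, $j\in J$, be compact sets such that*

$$|K_j\cap B_r(x)|\le2^{-jp}r^{N-p}\quad\text{for all }x\in\mathbb R^N,\ r>0.\tag{3.4}$$

*For every ball $B$ there exists $\phi\in C^2(B)$ such that $|\nabla\phi|\le C$ and $\mathcal P\phi\ge0$ in $B$, and $\mathcal P\phi\ge2^j$ almost everywhere in $K_j\cap B$ for each $j\in J$.*

We begin with a version of the gradient potential estimate of Daskalopoulos, Kuusi and Mingione [10], whose short proof in this setting we include.

**Lemma 3.2.** *For every $g\in C_c^\infty(\mathbb R^N)$ and every ball $B$, there exists $\psi\in C^2(B)$ such that $\mathcal P\psi=g$ and*

$$|\nabla\psi(x)|\le C\int_0^\infty\Big(\frac1{|B_r|}\int_{B_r(x)}|g|^{p_0}\Big)^{1/p_0}dr\quad\text{for every }x\in B.$$

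*Proof of Lemma 3.2.* Choose $R$ with $B\cup\operatorname{supp}g\subset B_R(0)$, and solve $\mathcal P\psi=g$ in $B_{3R}(0)$ with zero boundary values. Fix $x\in B$ and put

$$\gamma(r):=r\Big(\frac1{|B_r|}\int_{B_r(x)}|g|^{p_0}\Big)^{1/p_0}.$$

For $r\le2R$, let $\ell_r$ be a best affine approximation of $\psi$ in $L^\infty(B_r(x))$, and denote the error by $r\omega(r)$.

Let $h$ solve $\mathcal Ph=0$ in $B_r(x)$ with $h=\psi$ on the boundary. Then $A:D^2(\psi-h)=g$ for some measurable $A$ with $I\le A\le\Lambda I$, and (3.1) gives $|\psi-h|\le Cr\gamma(r)$. By the maximum principle, $|h-\ell_r|\le r\omega(r)$. Applying (3.2) to $h-\ell_r$, we obtain

$$\omega(\tau r)\le C\tau\,\omega(r)+C\tau^{-1}\gamma(r)\quad\text{for }0<\tau\le1/2.$$

Fix $\tau$ with $C\tau\le1/2$ and let $r_k:=2R\tau^k$. Estimate (3.1) in $B_{3R}(0)$ implies that $\omega(r_0)+|\nabla\ell_{r_0}|\le C\gamma(r_0)$. Summation then gives $\sum_k\omega(r_k)\le C\sum_k\gamma(r_k)$.

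The slopes $\nabla\ell_{r_k}$ converge to $\nabla\psi(x)$, and two consecutive ones differ by at most $C(\omega(r_k)+\omega(r_{k+1}))$. Hence,

$$|\nabla\psi(x)|\le C\sum_k\gamma(r_k)\le C\int_0^\infty\gamma(r)\,\frac{dr}r.\qquad\square$$

Since $p_0<p<N$, there is a gain for sets of small density.

**Lemma 3.3.** *There exist $\alpha,c_0\in(0,1]$ with the following property. Let $0<\epsilon\le1$, and let $E$ be a compact set such that $|E\cap B_r(x)|\le r^{N-p}$ for all balls and $|E\cap Q|\le\epsilon$ for all dyadic cubes $Q$ of side one. For every ball $B$ there exists $\psi\in C^2(B)$ such that*

$$|\nabla\psi|\le1\quad\text{and}\quad\mathcal P\psi\ge c_0\,\epsilon^{-\alpha}\mathbf 1_E.$$

*Proof of Lemma 3.3.* Take $g\in C_c^\infty(\mathbb R^N)$ with $\mathbf 1_E\le g\le1$ and $|\{g>0\}\setminus E|\le\epsilon$. The average of $g^{p_0}$ over $B_r(x)$ is at most $C\min\{1,\epsilon r^{-N}\}$ when $r\le1$, and at most $C\min\{\epsilon,r^{-p}\}$ when $r\ge1$. The integral in Lemma 3.2 is thus bounded by

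$$C\big(\epsilon^{1/N}+\epsilon^{1/p_0-1/p}\big).$$

We take $\alpha:=\min\{1/N,\,1/p_0-1/p\}$ and normalize the function given by that lemma. $\square$

*Proof of Proposition 3.1.* We enlarge $B$ so that, for each $j$, it contains the closed dyadic cubes of side $2^{-j}$ that meet $K_j$.

*Step 1. Decomposition according to density.*

For an integer $m\ge0$, consider the closed dyadic cubes $Q$ of side $2^{-j}$ such that

$$2^{-m-1}|Q|<|K_j\cap Q|\le2^{-m}|Q|.$$

Let $Z_{j,m}$ be the set of their centers and $K_{j,m}$ the part of $K_j$ that they cover. Only finitely many of these sets are nonempty, and $K_j=\bigcup_mK_{j,m}$ up to a null set. By (3.4),

$$\#\big(Z_{j,m}\cap B_r(x)\big)\le C\,2^m(2^jr)^{N-p}\quad\text{for }r\ge2^{-j}.\tag{3.5}$$

The dilated set $2^jK_{j,m}$ satisfies the assumptions of Lemma 3.3 with $\epsilon=2^{-m}$. Scaling back by $\psi\mapsto2^{-j}\psi(2^j\,\cdot)$, we find $\psi_{j,m}\in C^2(B)$ with

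$$|\nabla\psi_{j,m}|\le1\quad\text{and}\quad\mathcal P\psi_{j,m}\ge c_0\,2^{\alpha m+j}\mathbf 1_{K_{j,m}}.\tag{3.6}$$

*Step 2. Gluing along separated scales.*

Fix $m$, and let $k=k_0(m+1)$, where the positive integer $k_0$ is chosen below. Let $J'$ consist of the elements of $J$ in one residue class modulo $k$. List the pairs $(j,z)$ with $j\in J'$ and $z\in Z_{j,m}$ in nondecreasing order of $j$. We apply Proposition 2.1 to this list, using for $(j,z)$ the center $z$, the radius $2^{-j}$ and the function $\psi_{j,m}$. We claim that the resulting function $\phi_{m,J'}$ satisfies

$$\mathcal P\phi_{m,J'}\ge\frac{c_0}{2N}\,2^{\alpha m+j}\quad\text{on }K_{j,m},\ \text{for every }j\in J'.\tag{3.7}$$

Let $x\in K_{j,m}$ and $t:=c_02^{\alpha m+j}/N$. For the center of a selected cube containing $x$ we have $d(x)\le N2^{-j}$, hence $\eta(x)\ge1/N$. By (3.6), Proposition 2.1 applies at $x$ with this index and this value of $t$.

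The set $\mathcal I$ contains no pair of level $j$, again by (3.6). It therefore consists of pairs $(i,z)$ such that $i\ge j+k$ and

$$d(x)>\frac1{2t}\ge R:=2^{-m-j}.$$

Note that $2^iR\ge2^{k-m}\ge1$. We group these pairs according to the integer $l\ge0$ for which $2^lR<d(x)\le2^{l+1}R$. From (3.5) and $N-p\le\kappa/2$,

$$\sum_{\mathcal I}\eta(x)\le C2^m\sum_{i\ge j+k}\sum_{l\ge0}\big(2^{i+l}R\big)^{N-p-\kappa}\le C\,2^m\,2^{-(k-m)\kappa/2}.$$

For a suitable $k_0=k_0(N,\Lambda)$, the right-hand side is at most $1/2$ for every $m\ge0$. This proves (3.7).

*Step 3. Summation.*

Define

$$\phi:=\frac{2N}{c_0}\sum_m2^{-\alpha m}\sum_{J'}\phi_{m,J'},$$

where the inner sum runs over the $k_0(m+1)$ residue classes. The lower bounds on $\mathcal P\phi$ follow from (3.7) and superadditivity. Moreover,

$$|\nabla\phi|\le\frac{8Nk_0}{c_0}\sum_{m\ge0}(m+1)2^{-\alpha m}=C.\qquad\square$$

## 4. The Laplacian in dimension $N\ge3$

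When $A=I$, the Poisson semigroup allows us to reach every exponent above $N-1$.

**Proposition 4.1.** *Let $N\ge3$ and $N-1<q<N$. If $f\ge0$ satisfies*

$$\int_{B_r(x)}f^q\le r^{N-q}\quad\text{for all }x\in\mathbb R^N,\ r>0,\tag{4.1}$$

*then $\int f\rho\le C(N,q)\|F\|_{L^1}$ for every admissible pair.*

Let $P_t(z)=c_Nt(t^2+|z|^2)^{-(N+1)/2}$ be the Poisson kernel. Given an admissible pair and $0<\delta\le1/2$, write $\rho_t:=P_t*\rho$, $F_t:=P_t*F$, and

$$H_t:=|F_t|+\frac{\rho_t}t,\qquad D_t:=P_{t-\delta t/2}*|F_{\delta t/2}|-|F_t|.$$

By the semigroup property, $D_t\ge0$ and $\|D_t\|_{L^1}=\|F_{\delta t/2}\|_{L^1}-\|F_t\|_{L^1}$. Integration in $t$ telescopes:

$$\int_0^\infty\|D_t\|_{L^1}\,\frac{dt}t\le\log(2/\delta)\,\|F\|_{L^1}.\tag{4.2}$$

Where $D_t$ is small, $F$ has almost constant direction. The next lemma says that it then concentrates hardly more than a measure on a line. In this section, $C$ is independent of $\delta$, while $C_\delta$ may depend on it.

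**Lemma 4.2.** *Let $0<a<1$. For all $x\in\mathbb R^N$ and $t>0$,*

$$\frac1{|B_t|}\int_{B_t(x)}|F_{\delta t}|\le C\big(|F_t(x)|+D_t(x)\big),\tag{4.3}$$

$$\sup_{B_t(x)}H_{\delta t}\le C\delta^{1-a-N}H_t(x)+C_\delta D_t(x),\tag{4.4}$$

*where $C=C(N,a)$ and $C_\delta=C_\delta(N,a)$.*

*Proof of Lemma 4.2.* By translation and scaling we take $x=0$ and $t=1$. Put $w:=\rho_{\delta/2}$, $G:=F_{\delta/2}$, $D:=D_1(0)$ and $P:=P_{1-\delta/2}$. Then $\Delta w=\operatorname{div}G$, and $P$ is comparable to $(1+|z|)^{-N-1}$. Choose a unit vector $e$ with $F_1(0)\cdot e=|F_1(0)|$. We have

$$\int Pw=\rho_1(0),\qquad\int P|G|=|F_1(0)|+D,\qquad\int P\,(|G|-G\cdot e)=D.\tag{4.5}$$

Estimate (4.3) follows from $|F_\delta|\le P_{\delta/2}*|G|$ and $\mathbf 1_{B_1}\le CP_{1-\delta}$.

To prove (4.4), fix $y\in B_1$ and set

$$d(z):=\big(\delta^2+|z-y|^2\big)^{1/2},\qquad\xi(z):=d(z)+(z-y)\cdot e.$$

A direct computation gives

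$$\frac{\delta^2}{2d}\le\xi\le2d,\qquad\partial_e\xi=\frac\xi d,\qquad|\nabla\xi|^2\le\frac{2\xi}d,\qquad\Delta\xi\ge\frac{N-1}d.$$

Since $N\ge3$, it follows that

$$\Delta\xi^a\ge a(N-3+2a)\frac{\xi^{a-1}}d\ge a^2d^{a-2},\qquad\partial_e\xi^a=\frac{a\xi^a}d\ge\frac a2\,\delta^{2a}d^{-1-a}.$$

We also have $P_{\delta/2}(y-z)\le C\delta\,d^{-N-1}$ and $d\ge\delta$. Therefore,

$$\delta^{-1}P_{\delta/2}(y-\cdot)\le C\delta^{1-a-N}\Delta\xi^a,\qquad P_{\delta/2}(y-\cdot)\le C\delta^{1-a-N}\partial_e\xi^a.\tag{4.6}$$

Let $\psi:=\chi\xi^a$, where $\chi\in C_c^\infty(B_2(y))$ is nonnegative, radial about $y$, and equal to $1$ on $B_1(y)$. Since $(z-y)\cdot\nabla\xi=\xi-\delta^2/d$ lies in $[-\xi,\xi]$, the terms of $\Delta\psi$ and $\partial_e\psi$ that contain derivatives of $\chi$ are bounded independently of $\delta$. They are thus bounded by $CP$. Outside $B_1(y)$ we also have $d^{-N-1}\le CP$. Hence (4.6) yields, in all of $\mathbb R^N$,

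$$\delta^{-1}P_{\delta/2}(y-\cdot)\le C\delta^{1-a-N}(\Delta\psi+CP),\qquad P_{\delta/2}(y-\cdot)\le C\delta^{1-a-N}(\partial_e\psi+CP).$$

We integrate the first inequality against $w\ge0$ and the second against $|G|$. By (4.5),

$$H_\delta(y)\le C\delta^{1-a-N}\Big(\int\big(w\,\Delta\psi+|G|\,\partial_e\psi\big)+CH_1(0)+CD\Big).$$

By the equation $\Delta w=\operatorname{div}G$, the integral equals $\int(|G|e-G)\cdot\nabla\psi$. As $\big||G|e-G\big|^2=2|G|(|G|-G\cdot e)$, it is at most

$$\int_{B_3}|G|+\frac12\|\nabla\psi\|_{L^\infty}^2\int_{B_3}(|G|-G\cdot e)\le C|F_1(0)|+C_\delta D.$$

This proves (4.4). $\square$

*Proof of Proposition 4.1.* By monotone convergence, we may take $f$ bounded with compact support. Define

$$\theta_t:=t\,(P_t*f^q)^{1/q}.$$

Assumption (4.1) implies that $\theta_t\le C$. Since $\mathbf 1_{B_t}/|B_t|\le CP_{t-\delta t}$,

$$\frac1{|B_t|}\int_{B_t(x)}\theta_{\delta t}^q\le C\delta^q\,\theta_t(x)^q.\tag{4.7}$$

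Choose $a\in(0,1)$ such that $\beta:=q+1-a-N>0$. This is where we use $q>N-1$. With $q'=q/(q-1)$, let

$$X(t):=\int H_t\,\theta_t^q\quad\text{and}\quad Y(t):=\int|F_t|^{1/q'}H_t^{1/q}\,\theta_t.$$

Our assumption on $f$ gives $X(t)=O(t^{q-1})$ as $t\to0$ and $X(t)=O(t^{q-N})$ as $t\to\infty$. Moreover, $Y\le\|F\|_{L^1}^{1/q'}X^{1/q}$. Both functions are thus integrable with respect to $dt/t$.

We estimate $X(\delta t)$ and $Y(\delta t)$ by averaging their integrands over $B_t(x)$ and then integrating in $x$. From (4.4) and (4.7),

$$X(\delta t)\le C\delta^\beta X(t)+C_\delta\|D_t\|_{L^1}.\tag{4.8}$$

By Hölder's inequality, (4.3), (4.4) and (4.7), the average of the integrand of $Y(\delta t)$ is at most

$$C\big(|F_t|+D_t\big)^{1/q'}\big(\delta^\beta H_t+C_\delta D_t\big)^{1/q}\,\theta_t,\tag{4.9}$$

evaluated at $x$. Let $\tau:=\min\{1,\delta^\beta/C_\delta\}$. At points where $D_t\le\tau|F_t|$, the quantity (4.9) is bounded by $C\delta^{\beta/q}|F_t|^{1/q'}H_t^{1/q}\theta_t$. At the other points $|F_t|\le D_t/\tau$, and Young's inequality bounds it by $C_\delta(D_t+H_t\theta_t^q)$, with a larger constant. Hence,

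$$Y(\delta t)\le C\delta^{\beta/q}Y(t)+C_\delta\big(X(t)+\|D_t\|_{L^1}\big).\tag{4.10}$$

Fix $\delta$ so that the first coefficients in (4.8) and (4.10) are at most $1/2$. Integrating these two inequalities in turn and using (4.2), we get

$$\int_0^\infty\big(X(t)+Y(t)\big)\,\frac{dt}t\le C\|F\|_{L^1}.$$

Finally, $\partial_t^2\rho_t=-\Delta\rho_t=-\operatorname{div}F_t$. An integration by parts in $t$ gives

$$\rho=\int_0^\infty t\,\partial_t^2\rho_t\,dt=-4\int_0^\infty t\,\operatorname{div}F_{2t}\,dt,$$

with uniform convergence. Since $|\nabla P_t|\le CP_t/t$, we have $|\nabla P_t*f|\le C\theta_t/t^2$. Therefore,

$$\int f\rho=4\int_0^\infty t\int F_t\cdot\nabla(P_t*f)\,dx\,dt\le C\int_0^\infty Y(t)\,\frac{dt}t\le C\|F\|_{L^1}.\qquad\square$$

## 5. Duality and the planar case

In every dimension, a weighted inequality for admissible pairs comes from a Lipschitz test function.

**Proposition 5.1.** *Let $\sigma$ be a nonnegative Radon measure in $\mathbb R^N$ and let $K>0$. The inequality*

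$$\int\rho\,d\sigma\le K\|F\|_{L^1}\tag{5.1}$$

*holds for every admissible pair if and only if $\sigma\le\Delta\phi$ for some $K$-Lipschitz function $\phi$.*

*Proof.* Given such a function $\phi$, we have $\int\rho\,d\sigma\le\int\phi\,\Delta\rho=-\int F\cdot\nabla\phi$, and (5.1) follows.

Conversely, assume (5.1). For $G\in C_c^\infty(\mathbb R^N;\mathbb R^N)$, define

$$S(G):=\inf\Big\{K\|G+F\|_{L^1}-\int\rho\,d\sigma:\ (\rho,F)\text{ admissible}\Big\}.$$

Then $|S(G)|\le K\|G\|_{L^1}$, and $S$ is sublinear because the admissible pairs form a convex cone. The Hahn–Banach theorem gives a linear functional below $S$, which is represented by a field $W$ with $\|W\|_{L^\infty}\le K$. Evaluating it at $-F$, we find

$$\int F\cdot W\ge\int\rho\,d\sigma\quad\text{for every admissible pair}.$$

The pairs $(0,\pm F)$ with $\operatorname{div}F=0$ show that $W=-\nabla\phi$ for a $K$-Lipschitz function $\phi$. The pairs $(\rho,\nabla\rho)$ then show that $\Delta\phi\ge\sigma$. $\square$

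In the plane we rely on two results of nonhomogeneous Calderón–Zygmund theory. Let $\sigma$ satisfy the growth condition $\sigma(B_r(z))\le Cr$.

(a) If the operators $g\mapsto\mathcal C_\epsilon(g\sigma)$ are uniformly bounded in $L^2(\sigma)$, then $\sigma(\{|\mathcal C_\epsilon\lambda|>t\})\le C'\|\lambda\|/t$ for every finite complex measure $\lambda$; see [17] and [24, Chapter 2].

(b) If $\sigma$ is finite and $\sup_\epsilon\|\mathcal C_\epsilon\sigma\|_{L^\infty(\sigma)}<\infty$, then these operators are uniformly bounded in $L^2(\sigma)$. This is a case of the $T(1)$ theorem for antisymmetric kernels; see [18] and [24, Chapter 9].

In both statements the resulting constants depend only on those in the assumptions.

**Proposition 5.2.** *Let $N=2$. Inequality (5.1) holds for some $K$ and all admissible pairs if and only if $\sigma$ satisfies property* (iii) *of Theorem 4. In that case, $K$ depends only on the constants in* (iii).

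The proof of sufficiency is Maz'ya's truncation argument [15], with the usual truncations replaced by holomorphic cut-off functions, as is customary for Hardy spaces. These are available because $\rho\ge0$.

*Proof.* Assume (iii), and let $(\rho,F)$ be admissible. The field $F-\nabla\rho$ is divergence free, so it equals $(-\partial_2u,\partial_1u)$ for some $u\in C_c^\infty(\mathbb R^2)$. The function $h:=\rho+iu$ satisfies

$$2\bar\partial h=F_1+iF_2\quad\text{and}\quad|h+t|^2\ge|h|^2+t^2\quad\text{for }t>0.$$

Hence $h_t:=th^2/(h+t)^2$ belongs to $C_c^\infty(\mathbb R^2;\mathbb C)$, and

$$|\bar\partial h_t|\le\frac{t^2|h|}{(t^2+|h|^2)^{3/2}}\,|F|,\qquad|h_t|>\frac t4\ \text{ on }\{|h|>t\}.$$

By the Cauchy–Pompeiu formula, $\mathcal C_\epsilon(\bar\partial h_t)\to\pi h_t$ uniformly as $\epsilon\to0$. Statement (a) thus gives

$$\sigma(\{\rho>t\})\le C\int\frac{t|h|}{(t^2+|h|^2)^{3/2}}\,|F|.$$

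Since $\int_0^\infty ts(t^2+s^2)^{-3/2}\,dt\le1$ for every $s\ge0$, integration in $t$ yields (5.1).

Conversely, assume (5.1). Let $\phi$ be given by Proposition 5.1 and put $\tilde\sigma:=\Delta\phi\ge\sigma$. Testing with cut-off functions shows that $\tilde\sigma(B_r(z))\le Cr$. Take $\chi\in C_c^\infty(B_{2R})$ with $\mathbf 1_{B_R}\le\chi\le1$ and $|\nabla\chi|\le C/R$. Denoting by $\mathcal C$ the untruncated Cauchy transform, we have

$$\mathcal C(\chi\tilde\sigma)=4\pi\chi\,\partial\phi-4\,\mathcal C(\bar\partial\chi\,\partial\phi)\quad\text{almost everywhere}.$$

The right-hand side is bounded independently of $R$. The average of $\mathcal C(\chi\tilde\sigma)$ over $B_\epsilon(z)$ differs from $\mathcal C_\epsilon(\chi\tilde\sigma)(z)$ by at most $\tilde\sigma(\overline{B_\epsilon(z)})/\epsilon$. Thus $|\mathcal C_\epsilon(\chi\tilde\sigma)|\le C$ everywhere.

By (b), property (iii) holds for $\chi\tilde\sigma$, uniformly in $R$. This property passes to smaller measures, in particular to the restriction of $\sigma$ to $B_R$. We conclude by letting $R\to\infty$. $\square$

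## 6. Proofs of the theorems

We first reduce equation (1.3) to a smooth equation with compact support.

**Lemma 6.1.** *Let $\mu\ge0$ solve (1.3) and let $B_{2R}\Subset\Omega$. There exists $\chi\in C_c^\infty(B_{2R})$, with $\mathbf 1_{B_R}\le\chi\le1$, such that each mollification $\rho^\epsilon$ of $\chi\mu$ admits a symmetric matrix field $M^\epsilon$ and a vector field $F^\epsilon$, both smooth and compactly supported, with*

$$\rho^\epsilon I\le M^\epsilon\le\Lambda\rho^\epsilon I,\qquad\sum_{i,j}\partial_{ij}M^\epsilon_{ij}=\operatorname{div}F^\epsilon,\qquad\|F^\epsilon\|_{L^1}\le C(N,\Lambda)\,\mathcal E_R.$$

*If $A=I$, then $(\rho^\epsilon,F^\epsilon)$ is an admissible pair.*

*Proof.* Place the center of the balls at the origin, and choose $\chi$ with $R|\nabla\chi|+R^2|D^2\chi|\le C$. Testing (1.3) with $\chi\varphi$, where $\varphi\in C^\infty(\mathbb R^N)$, gives

$$\int\big(\chi A:D^2\varphi+(2A\nabla\chi+\chi b)\cdot\nabla\varphi\big)\,d\mu+\int\varphi\,d\lambda=0,$$

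with $\lambda:=(L\chi)\mu-\chi\nu$. The choice $\varphi=1$ shows that $\lambda$ has total mass zero. Therefore,

$$\int\varphi\,d\lambda=\int\!\!\int_0^1\nabla\varphi(sx)\cdot x\,ds\,d\lambda(x)=\int\nabla\varphi\cdot dG$$

for a compactly supported vector measure $G$ with $\|G\|\le2R\|\lambda\|\le C\mathcal E_R$. We take for $M^\epsilon$ and $F^\epsilon$ the mollifications of $\chi A\mu$ and $(2A\nabla\chi+\chi b)\mu+G$. $\square$

*Proof of Theorem 2.* Let $p$ be given by (3.3), and suppose that $[f]_p\le1$. Then $f$ is finite almost everywhere. Take finitely many compact sets $K_j\subset\{2^j<f\le2^{j+1}\}$. They are disjoint and satisfy (3.4). We apply Proposition 3.1 in a ball containing the supports of $\rho^\epsilon$ and $F^\epsilon$, and obtain

$$\sum_j2^j\int_{K_j}\rho^\epsilon\le\int\rho^\epsilon\,\mathcal P\phi\le\int M^\epsilon:D^2\phi=-\int F^\epsilon\cdot\nabla\phi\le C\mathcal E_R.$$

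By inner regularity of the Lebesgue measure and homogeneity,

$$\int f\rho^\epsilon\le C[f]_p\,\mathcal E_R\quad\text{for every }f\ge0.\tag{6.1}$$

Since $[f]_p\le C\|f\|_{L^N}$, the functions $\rho^\epsilon$ are bounded in $L^{N'}$. Hence $\chi\mu$ is absolutely continuous, and $\rho^\epsilon$ converges almost everywhere to its density. Fatou's lemma gives (1.4). $\square$

*Proof of Theorem 1.* The associate space of $L^{N',1}$ is weak $L^N$, and $[f]_p\le C[f]_N$. The estimate therefore follows from (1.4) by taking the supremum over all $f$ with $[f]_N\le1$.

For the converse, write $g=g(|x|)$. By the layer cake formula, $\int_0^\infty g(r)r^{N-2}\,dr$ is a constant multiple of $\|g\|_{L^{N',1}}$. The function

$$\rho(x):=1+\frac1{\log2}\int_{|x|/2}^\infty g(r)\,\frac{dr}r$$

thus belongs to $W^{1,1}_{\rm loc}(\mathbb R^N)$, and $\rho\ge g$ by monotonicity of $g$. The measure $\rho\,dx$ solves (1.3) with $A=I$, $b=\nabla\rho/\rho$, $V=0$ and $\nu=0$. $\square$

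*Proof of Theorem 4.* Proposition 5.1 gives the equivalence of (i) and (ii), and Proposition 5.2 that of (i) and (iii). $\square$

*Proof of Theorem 3.* Let $p>N-1$ and choose $q$ with $N-1<q<p$. Integration of the distribution function gives

$$\int_{B_r(x)}f^q\le C[f]_p^q\,r^{N-q}.$$

After normalization, $f$ satisfies (4.1). We claim that $\int f\rho\le C\|F\|_{L^1}$ for every admissible pair.

For $N\ge3$ this is Proposition 4.1. For $N=2$, the measure $\sigma=f\,dx$ has linear growth by Hölder's inequality. By the Fefferman–Phong inequality for fractional integrals [20, Theorem 1], condition (4.1) with $q>1$ implies that

$$g\longmapsto\int\frac{g(y)}{|\cdot-y|}\,d\sigma(y)$$

is bounded in $L^2(\sigma)$, with a norm depending only on $q$. This operator dominates the truncated Cauchy transforms, so the claim follows from Proposition 5.2.

Applying the claim to $(\rho^\epsilon,F^\epsilon)$ gives (6.1), and then (1.4) as before.

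Now suppose that (1.4) holds for some $p\le N-1$. Given an admissible pair, we use it with $\mu=(\rho+\epsilon)\,dx$, $b=F/(\rho+\epsilon)$, $V=0$ and $\nu=0$. Letting $\epsilon\to0$ and then $R\to\infty$, we obtain $\int f\rho\le C[f]_{N-1}\|F\|_{L^1}$. This contradicts Proposition 7.1 below. $\square$

## 7. Failure at the exponent $N-1$

The threshold in Theorem 3 reflects the existence of one-dimensional sets that contain a point of differentiability of every Lipschitz function. We use the following theorem of Preiss [19, Section 6]: if a $G_\delta$ set $S\subset\mathbb R^N$ contains every line through two distinct points of $\mathbb Q^N$, then every Lipschitz function $\phi:\mathbb R^N\to\mathbb R$ is differentiable at some point of $S$.

**Proposition 7.1.** *There exists $f\ge0$ with $[f]_{N-1}<\infty$ such that no constant $K$ satisfies $\int f\rho\le K\|F\|_{L^1}$ for all admissible pairs.*

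*Proof.* Let $(L_k)_{k\ge1}$ be a list of the lines through two rational points, in which each line appears infinitely often. Let $T_k$ be the open $2^{-k}$-neighborhood of $L_k$, and define

$$f:=\sup_{k\ge1}2^k\mathbf 1_{T_k}.$$

For every ball and every $t>0$,

$$|\{f>t\}\cap B_r(x)|\le\sum_{2^k>t}C\,2^{-k(N-1)}r\le Ct^{1-N}r.$$

Thus $[f]_{N-1}<\infty$.

Suppose that a constant $K$ exists. The pairs $(\rho,\nabla\rho)$ show that $f$ is locally integrable, and Proposition 5.1 gives a Lipschitz function $\phi$ with $\Delta\phi\ge f$. By Preiss's theorem, $\phi$ is differentiable at some point $x$ of

$$S:=\bigcap_{n\ge1}\bigcup_{k\ge n}T_k.$$

Let $\ell$ be the affine function tangent to $\phi$ at $x$. Take $\chi_r\in C_c^\infty(B_{2r}(x))$ with $\chi_r\ge\mathbf 1_{B_r(x)}$ and $|\Delta\chi_r|\le C/r^2$. Then

$$\int_{B_r(x)}f\le\int(\phi-\ell)\,\Delta\chi_r=o(r^{N-1})\quad\text{as }r\to0.$$

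On the other hand, $x\in T_k$ for infinitely many $k$. For such $k$ and $r=2^{1-k}$, the set $B_r(x)\cap T_k$ contains a ball of radius $2^{-k}$, so that $\int_{B_r(x)}f\ge c\,r^{N-1}$ with $c=c(N)>0$. This is a contradiction. $\square$

In particular, the exponent in Theorem 2 must exceed $N-1$. We have not determined its best value when $\Lambda>1$.
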